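# A short proof of the open dihypergraph dichotomy for generalized Baire spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open dihypergraph dichotomy for a subset $X$ of ${}^\kappa\kappa$ says that a box-open directed hypergraph on $X$ can be colored with $\kappa$ colors unless it receives a continuous homomorphism from a canonical one. Schlicht and Sziráki proved this for all definable $X$ after the Lévy collapse of a cardinal $\lambda$ to $\kappa^+$. Their theorem covers definable dihypergraphs if $\lambda$ is inaccessible and arbitrary ones if $\lambda$ is Mahlo.

We give a short proof of both statements, for all regular $\kappa$ and all dimensions up to $\kappa$. Most of the original argument constructs and analyzes a forcing that adds a tree of generic filters. We replace this by one lemma: a function that copies a generic sequence of words at club many positions is itself generic, and its quotient forcing is the Lévy collapse.

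## 1. Introduction

When does a graph on a set of reals have a large complete subgraph? Todorčević's open graph axiom [Tod89] asserts that for open graphs, the only obstruction is a coloring in countably many colors. Feng [Fen93] proved a version with perfect complete subgraphs for analytic sets, and for all definable sets in Solovay's model [Sol70]. Carroy, Miller and Soukup [CMS20] found a form of this dichotomy in higher dimensions, where a homomorphism takes the place of the complete subgraph, and derived several classical theorems from it.

For uncountable $\kappa$, Schlicht [Sch17] proved the perfect set property for definable subsets of ${}^\kappa\kappa$ after a Lévy collapse. Schlicht and Sziráki [SS] obtained the dichotomy of Carroy, Miller and Soukup in this setting. The purpose of this note is to simplify their proof.

Let $\kappa$ be a regular infinite cardinal and $d$ an ordinal with $2\le d\le\kappa$. The basic open subsets of ${}^\kappa\kappa$ and ${}^\kappa d$ are the sets $N_t=\{x: t\subseteq x\}$, where $t$ has length less than $\kappa$. A *$d$-dihypergraph* on a set $X$ is a set $H$ of non-constant elements of ${}^dX$, called *hyperedges*. A dihypergraph on ${}^\kappa\kappa$ is *box-open* if it is a union of sets of the form $\prod_{i<d}N_{t_i}$.

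Write $H{\restriction}Y=H\cap{}^dY$, and call $Y$ *$H$-independent* if $H{\restriction}Y=\emptyset$. A *$\kappa$-coloring* of $H$ is a partition of $X$ into at most $\kappa$ many $H$-independent sets. A *homomorphism* is a map that sends hyperedges to hyperedges when applied coordinatewise. The canonical dihypergraph on ${}^\kappa d$ is
$$\mathbb H_{{}^\kappa d}=\bigcup_{u\in{}^{<\kappa}d}\ \prod_{i<d}N_{u^\frown\langle i\rangle}.$$
Let $\mathsf D_\kappa$ be the class of sets definable from an element of ${}^\kappa\mathrm{Ord}$.

**Definition 1.1.** $\mathsf{ODD}^d_\kappa(\mathsf D_\kappa)$ states that for every subset $X\in\mathsf D_\kappa$ of ${}^\kappa\kappa$ and every box-open $d$-dihypergraph $H$ on ${}^\kappa\kappa$, one of the following holds:

- (a) $H{\restriction}X$ has a $\kappa$-coloring.
- (b) There is a continuous homomorphism $f:{}^\kappa d\to X$ from $\mathbb H_{{}^\kappa d}$ to $H{\restriction}X$.

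$\mathsf{ODD}^d_\kappa(\mathsf D_\kappa,\mathsf D_\kappa)$ is the same statement for $H\in\mathsf D_\kappa$ only.

As in [CMS20], the two options exclude each other. Indeed, given $\mathbb H_{{}^\kappa d}$-independent sets $A_\alpha$ for $\alpha<\kappa$, one can recursively choose $z\in{}^\kappa d$ with $N_{z\restriction(\alpha+1)}\cap A_\alpha=\emptyset$ for all $\alpha$.

**Theorem 1.2** (Schlicht and Sziráki [SS, Theorem 1.4]). *Let $\kappa<\lambda$ be regular infinite cardinals, let $2\le d\le\kappa$, and let $G$ be $\mathrm{Col}(\kappa,{<}\lambda)$-generic over $V$.*

1. *If $\lambda$ is inaccessible in $V$, then $V[G]\models\mathsf{ODD}^d_\kappa(\mathsf D_\kappa,\mathsf D_\kappa)$.*
2. *If $\lambda$ is Mahlo in $V$, then $V[G]\models\mathsf{ODD}^d_\kappa(\mathsf D_\kappa)$.*

As in the work of Solovay and Feng, the homomorphism is obtained by evaluating a name along the branches $g$ of a tree of conditions. To see that its values lie in $X$, one wants $V[G]$ to be a Lévy collapse extension of each $V[g]$. This is automatic for $\kappa=\omega$, but can fail for uncountable $\kappa$.

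Earlier arguments deal with this by adding the tree with a forcing designed for the purpose. This is done in [Sch17], in Laguzzi's work on Silver trees [Lag15], and in the recent paper of Sakai and Tanno [ST25], which revisits Schlicht's argument. In [SS, Subsection 4.3.3] the forcing depends on the dihypergraph, and its analysis takes about twenty lemmas.

Here no tree is added by forcing. We read a single coordinate of $G$ as a sequence of words, and let $r^+$ be the result of appending the $\alpha$-th word to a condition $r$ of length $\alpha$. The *Club Lemma* 3.3 shows that $g$ has the required quotient whenever $(g{\restriction}\alpha)^+\subseteq g$ for club many $\alpha$. The lemma mentions neither trees nor dihypergraphs, and the homomorphism is then built by an ordinary recursion. We do not need to compute Boolean subalgebras, prove mutual genericity, or convert names to $\mathrm{Add}(\kappa,1)$-names.

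Several ingredients come from earlier work. The reflection argument and the use of trees of possible values in Lemmas 3.1 and 3.2 are those of [SS, Subsection 4.1]. The idea of obtaining a closed quotient from conditions that decide a name up to their own height is from [Sch17] and [SS]. Our density argument is the familiar one showing that $\mathrm{Add}(\kappa,1)$ forces $\Diamond_\kappa$. Copying prescribed words resembles the matching of chopped reals [Bla10, Section 5], [BBFM18, Section 3.1]. No result of these papers is assumed.

Section 2 collects the textbook facts that we use. Section 3 contains the proof.

## 2. Preliminaries

### 2.1. Trees

The length of a sequence $t$ is denoted by $\mathrm{lh}(t)$. A *tree* is a subset $T$ of ${}^{<\kappa}\kappa$ that is closed under initial segments, and $[T]$ is the set of $x\in{}^\kappa\kappa$ with $x{\restriction}\alpha\in T$ for all $\alpha<\kappa$.

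Let $H$ be a box-open $d$-dihypergraph on ${}^\kappa\kappa$. Following [SS], call a tree $T$ *$H$-independent* if there is no sequence $\langle t_i:i<d\rangle$ in $T$ with $\prod_{i<d}N_{t_i}\subseteq H$. In this case $[T]$ is an $H$-independent set, since a basic box contained in $H$ around a hyperedge in $[T]$ would give such a sequence.

### 2.2. Forcing

From now on, $\kappa$ is regular and $\lambda>\kappa$ is inaccessible in $V$. We take $\mathrm{Col}(\kappa,\mu)$ to be ${}^{<\kappa}\mu$ ordered by reverse inclusion, and identify a generic filter with its union. The Lévy collapse $\mathbb P=\mathrm{Col}(\kappa,{<}\lambda)$ is the ${<}\kappa$-support product of the forcings $\mathrm{Col}(\kappa,\xi)$ for $2\le\xi<\lambda$. Let $\mathbb P_\nu$, $\mathbb P^\nu$ and $\mathbb P_{[\nu,\mu]}$ be the subproducts over $\xi<\nu$, over $\xi\ge\nu$ and over $\nu\le\xi\le\mu$. Fix a $\mathbb P$-generic filter $G$ over $V$, with restrictions $G_\nu$ and $G^\nu$.

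Recall that $\mathbb P$ and these subproducts are separative, weakly homogeneous, ${<}\kappa$-closed and $\lambda$-c.c., and that $\lambda=\kappa^+$ in $V[G]$ (see [Kan03, Section 10]). Every $\kappa$-sequence of ordinals in $V[G]$ lies in $V[G_\nu]$ for some $\nu<\lambda$. All models between $V$ and $V[G]$ have the same sequences of length ${<}\kappa$ of elements of $V$, so they compute the forcings above in the same way. Forcings of size ${<}\lambda$ preserve the inaccessibility of $\lambda$.

Write $\mathbb Q\simeq\mathbb R$ if two forcings have isomorphic Boolean completions. We use McAloon's characterization of the collapse.

**Fact 2.1** (see [Cum10, Section 14] or [Fuc08, Lemma 2.2]). *Let $\mu>\kappa$ be a cardinal with $\mu^{<\kappa}=\mu$. If $\mathbb Q$ is a separative ${<}\kappa$-closed forcing of size $\mu$ that forces $|\mu|=\kappa$, then $\mathbb Q\simeq\mathrm{Col}(\kappa,\mu)$.*

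There are unboundedly many such $\mu$ below $\lambda$, and each satisfies $\mathbb P_{\mu+1}\simeq\mathrm{Col}(\kappa,\mu)$.

**Corollary 2.2.** *Let $\nu<\lambda$, and let $\mathbb Q$ be a forcing of size ${<}\lambda$ whose separative quotient is ${<}\kappa$-closed. Then $\mathbb Q\times\mathbb P^\nu\simeq\mathbb P$.*

*Proof.* We may assume that $\mathbb Q$ is separative. Take $\mu<\lambda$ as in Fact 2.1 above $\nu$ and $|\mathbb Q|$. Then $\mathbb Q\times\mathbb P_{[\nu,\mu]}\simeq\mathrm{Col}(\kappa,\mu)\simeq\mathbb P_{\mu+1}$. Now multiply by $\mathbb P^{\mu+1}$. ∎

An order preserving map $\pi:\mathbb D\to\mathbb A$ between forcings is a *projection* if for all $p\in\mathbb D$ and $r\le\pi(p)$, there is $q\le p$ with $\pi(q)\le r$. We recall the usual factorization with its proof, since we do not require $\mathbb D$ to have a largest element.

**Lemma 2.3.** *Let $\pi:\mathbb D\to\mathbb A$ be a projection and let $K$ be $\mathbb D$-generic over $V$. Then $\pi[K]$ generates an $\mathbb A$-generic filter $J$ over $V$, and $K$ is $\pi^{-1}[J]$-generic over $V[J]$.*

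*Proof.* Preimages of dense open sets are dense, so $J$ is generic. Let $\dot E^J$ be a dense open subset of $\pi^{-1}[J]$, and take $p_0\in K$ such that $\pi(p_0)$ forces this.

If $p\le p_0$, then $\pi(p)$ forces $p\in\pi^{-1}[\dot J]$. Hence there are $q\le p$ and $r\le\pi(p)$ with $r\Vdash q\in\dot E$. As $r$ forces $\pi(q)\in\dot J$, we may assume $r\le\pi(q)$. Take $q'\le q$ with $\pi(q')\le r$. Then $\pi(q')\Vdash q'\in\dot E$. Conditions with this last property are thus dense below $p_0$. So $K$ contains one, and it lies in $\dot E^J$. ∎

**Definition 2.4.** Let $\kappa<\mu<\lambda$. A function $g\in{}^\kappa\mu$ in $V[G]$ is *nice* if it is $\mathrm{Col}(\kappa,\mu)$-generic over $V$ and $V[G]$ is a $\mathbb P$-generic extension of $V[g]$.

The term is borrowed from [SS] and [ST25]. If $g$ is nice, $x,a\in V[g]$ and $\varphi$ is a formula, then the homogeneity of $\mathbb P$ gives
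$$V[G]\models\varphi(x,a)\iff V[g]\models\text{“}\,1\Vdash_{\mathbb P}\varphi(\check x,\check a)\,\text{”}.\tag{2.1}$$

## 3. The dichotomy for definable sets

In $V[G]$, fix a set $X=\{x\in{}^\kappa\kappa:\varphi(x,a)\}$ with $a\in{}^\kappa\mathrm{Ord}$, and a box-open $d$-dihypergraph $H$ on ${}^\kappa\kappa$. Assume that $H\in\mathsf D_\kappa$ or that $\lambda$ is Mahlo in $V$. Let $\mathcal I$ be the set of $H$-independent trees in $V[G]$.

We first move to a ground model that knows which of its trees belong to $\mathcal I$. If these trees do not provide a coloring, we find a name for an element of $X$ that escapes them. We then evaluate this name along a tree of nice functions. The last step rests on the Club Lemma, which is proved in Subsections 3.2 and 3.3.

### 3.1. The three steps

#### 3.1.1. Reflection

**Lemma 3.1.** *There is $\nu<\lambda$ such that $a$ and $\mathcal I\cap V[G_\nu]$ are elements of $V[G_\nu]$.*

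*Proof.* First suppose that $H$ is definable from $b\in{}^\kappa\mathrm{Ord}$. Take $\nu$ with $a,b\in V[G_\nu]$. Then $\mathcal I$ is definable in $V[G]$ from parameters in $V[G_\nu]$, and the claim follows from the homogeneity of $\mathbb P^\nu$.

Now suppose that $\lambda$ is Mahlo, and let $\dot{\mathcal I}$ be a name for $\mathcal I$. In $V$, let $\mathcal N_\gamma$ be the set of names of the form $\bigcup_{t\in{}^{<\kappa}\kappa}\{\check t\}\times A_t$, where each $A_t$ is an antichain in $\mathbb P_\gamma$. For $\gamma<\lambda$ we have $|\mathcal N_\gamma|<\lambda$. By the $\lambda$-c.c., there is therefore $F(\gamma)<\lambda$ such that for each $\dot T\in\mathcal N_\gamma$, some maximal antichain of $\mathbb P$ consisting of conditions that decide $\dot T\in\dot{\mathcal I}$ is contained in $\mathbb P_{F(\gamma)}$.

Choose $\nu\in(\kappa,\lambda)$ that is inaccessible in $V$, closed under $F$, and so large that $a\in V[G_\nu]$. Since $\mathbb P_\nu$ is $\nu$-c.c., we have $\mathcal N_\nu=\bigcup_{\gamma<\nu}\mathcal N_\gamma$. So for each $\dot T\in\mathcal N_\nu$, some condition in $G_\nu$ decides $\dot T\in\dot{\mathcal I}$. Every tree in $V[G_\nu]$ has a name in $\mathcal N_\nu$, and hence
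$$\mathcal I\cap V[G_\nu]=\{\dot T^{G_\nu}:\dot T\in\mathcal N_\nu,\ \exists p\in G_\nu\ \ p\Vdash^V_{\mathbb P}\dot T\in\dot{\mathcal I}\}\in V[G_\nu].\qquad∎$$

The cardinal $\lambda$ is inaccessible in $V[G_\nu]$. By Corollary 2.2 with trivial $\mathbb Q$, the model $V[G]$ is a $\mathbb P$-generic extension of $V[G_\nu]$. Only the inaccessibility of $\lambda$ is used below. We may therefore rename the ground model and the generic filter and assume that
$$a\in V\quad\text{and}\quad\mathcal I_0:=\mathcal I\cap V\in V.$$
The set $\mathcal I_0$ has size ${<}\lambda$ in $V$, so it has size at most $\kappa$ in $V[G]$. If the independent sets $[T]$ for $T\in\mathcal I_0$ cover $X$, then $H{\restriction}X$ has a $\kappa$-coloring. We assume from now on that they do not cover $X$.

#### 3.1.2. Names

**Lemma 3.2.** *In $V$, there are a cardinal $\mu$ with $\kappa<\mu=\mu^{<\kappa}<\lambda$, a $\mathrm{Col}(\kappa,\mu)$-name $\tau$ and a condition $r_*\in\mathrm{Col}(\kappa,\mu)$ such that the following hold in $V[G]$.*

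1. *$\tau^g\in X$ for every nice $g\in{}^\kappa\mu$ with $r_*\subseteq g$.*
2. *For every condition $r\supseteq r_*$, there are conditions $s_i(r)\supsetneq r$ and nodes $t_i(r)\in{}^{<\kappa}\kappa$ for $i<d$ such that*
$$s_i(r)\Vdash^V t_i(r)\subseteq\tau\ \text{ for all }i<d,\qquad\prod_{i<d}N_{t_i(r)}\subseteq H.$$

*Proof.* Pick $x\in X\setminus\bigcup_{T\in\mathcal I_0}[T]$, and take $\mu<\lambda$ as in Fact 2.1 with $x\in V[G_{\mu+1}]$. Then $V[G_{\mu+1}]=V[g_*]$ for some $\mathrm{Col}(\kappa,\mu)$-generic $g_*$, and $g_*$ is nice by Corollary 2.2. By (2.1), the model $V[g_*]$ satisfies the following statement $\psi(x)$, whose other parameters lie in $V$:
$$x\in{}^\kappa\kappa,\qquad 1\Vdash_{\mathbb P}\varphi(\check x,\check a),\qquad\text{and}\qquad x\notin[T]\ \text{ for all }T\in\mathcal I_0.$$
Write $x=\tau^{g_*}$, and let $r_*\subseteq g_*$ force $\psi(\tau)$. Then (1) follows from (2.1).

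For (2), let $r\supseteq r_*$ and define in $V$ the tree of possible values
$$T_r=\{t\in{}^{<\kappa}\kappa:\exists s\supsetneq r\ \ s\Vdash t\subseteq\tau\}.$$
Since $r\Vdash\tau\in[T_r]$ and $r\Vdash\psi(\tau)$, we have $T_r\notin\mathcal I_0$. As $T_r\in V$, this means that $T_r$ is not $H$-independent, which is what (2) asserts. ∎

#### 3.1.3. The homomorphism

By a club in $\omega$ we mean an unbounded subset of $\omega$.

**Lemma 3.3 (Club Lemma).** *Suppose that $\kappa<\mu=\mu^{<\kappa}<\lambda$ in $V$. In $V[G]$, there is a map $r\mapsto r^+$ from ${}^{<\kappa}\mu$ to itself, with $r\subseteq r^+$ for all $r$, that has the following property. If $g\in{}^\kappa\mu$ and*
$$(g{\restriction}\alpha)^+\subseteq g\quad\text{for all }\alpha\text{ in some club subset of }\kappa,$$
*then $g$ is nice.*

*Proof of Theorem 1.2 from Lemma 3.3.* Work in $V[G]$ and fix the objects given by Lemmas 3.2 and 3.3. Define $h:{}^{<\kappa}d\to{}^{<\kappa}\mu$ by
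$$h(\emptyset)=r_*,\qquad h(u^\frown\langle i\rangle)=s_i\big(h(u)^+\big),$$
taking unions at limit lengths. For $z\in{}^\kappa d$, let $g_z=\bigcup_{\alpha<\kappa}h(z{\restriction}\alpha)$.

The lengths of the conditions $h(z{\restriction}\alpha)$ increase strictly and continuously with $\alpha$, so they form a club in $\kappa$. Moreover, $h(z{\restriction}\alpha)^+\subseteq g_z$ for all $\alpha$. Thus $g_z$ is nice by the Club Lemma. By Lemma 3.2(1), we can define
$$f:{}^\kappa d\to X,\qquad f(z)=\tau^{g_z}.$$

To see that $f$ is continuous, suppose that $f(z)\in N_t$. Since $g_z$ is generic, some $h(z{\restriction}\alpha)$ forces $t\subseteq\tau$. Then $f$ maps $N_{z\restriction\alpha}$ into $N_t$.

To see that $f$ is a homomorphism, suppose that $u^\frown\langle i\rangle\subseteq z_i$ for all $i<d$, and let $r=h(u)^+$. Then $s_i(r)\subseteq g_{z_i}$, so $t_i(r)\subseteq f(z_i)$ for all $i<d$. Therefore $\langle f(z_i):i<d\rangle\in H$ by Lemma 3.2(2). ∎

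### 3.2. The countable case

For $\kappa=\omega$ we use Solovay's factor lemma ([Sol70], see [Jec03, Corollary 26.11]). It states that $V[G]$ is a $\mathbb P$-generic extension of $V[g]$ for every $g\in{}^\omega\mathrm{Ord}$ in $V[G]$.

*Proof of Lemma 3.3 for $\kappa=\omega$.* In $V[G]$, enumerate the dense open subsets of $\mathrm{Col}(\omega,\mu)$ that lie in $V$ as $\langle D_n:n<\omega\rangle$. Let $r^+$ be an extension of $r$ in $\bigcap_{n\le\mathrm{lh}(r)}D_n$. If $(g{\restriction}n)^+\subseteq g$ for infinitely many $n$, then $g$ is generic over $V$, and it is nice by the factor lemma. ∎

### 3.3. The uncountable case

*Proof of Lemma 3.3 for $\kappa>\omega$.* In $V$, enumerate ${}^{<\kappa}\mu$ as $\langle w_\xi:\xi<\mu\rangle$. Let $c=\bigcup_{p\in G}p(\mu)$ be the function from $\kappa$ to $\mu$ added by the $\mu$-th coordinate of $G$, and define
$$r^+=r^\frown w_{c(\mathrm{lh}(r))}.$$

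Suppose that in $V[G]$, we have $g\in{}^\kappa\mu$ and a club $C\subseteq\kappa$ with $(g{\restriction}\alpha)^+\subseteq g$ for all $\alpha\in C$. Choose $\nu\in(\mu,\lambda)$ with $g,C\in V[G_\nu]$. Take $\mathbb P_\nu$-names $\dot g,\dot C$ for them and a condition $p_*\in G_\nu$ that forces these assumptions.

Work in $V$. For $p\in\mathbb P_\nu$, let $\alpha_p=\mathrm{lh}(p(\mu))$. This is the first position at which $p$ leaves $c$ undecided. Let
$$\mathbb D=\{p\in\mathbb P_\nu:\ p\le p_*,\ \ p\Vdash\alpha_p\in\dot C,\ \text{ and $p$ decides }\dot g{\restriction}\alpha_p\}.$$
For $p\in\mathbb D$, let $\pi(p)\in{}^{<\kappa}\mu$ be the value that $p$ forces for $\dot g{\restriction}\alpha_p$. Unions of conditions are taken coordinatewise. Note that the union of fewer than $\kappa$ pairwise compatible conditions in $\mathbb P_\nu$ is a condition.

**Claim.**

1. *$\mathbb D$ is dense below $p_*$.*
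2. *$\pi:\mathbb D\to\mathrm{Col}(\kappa,\mu)$ is a projection.*
3. *If $S\subseteq\mathbb D$ is a nonempty set of fewer than $\kappa$ conditions that are pairwise compatible in $\mathbb P_\nu$, then its union $q$ is in $\mathbb D$ and $\pi(q)=\bigcup_{p\in S}\pi(p)$.*

*Proof.* (1) Given $q_0\le p_*$, recursively choose $q_{n+1}\le q_n$ and $\beta_n$ such that $q_{n+1}$ decides $\dot g{\restriction}\alpha_{q_n}$, forces $\beta_n\in\dot C$, and satisfies $\alpha_{q_n}\le\beta_n<\alpha_{q_{n+1}}$. Since $\kappa>\omega$, the union $q$ of the $q_n$ is a condition. We have $\alpha_q=\sup_n\alpha_{q_n}=\sup_n\beta_n$. So $q$ decides $\dot g{\restriction}\alpha_q$, and it forces $\alpha_q\in\dot C$ because $\dot C$ is forced to be closed.

(2) Clearly $\pi$ is order preserving. Let $p\in\mathbb D$ and $r\supseteq\pi(p)$, and write $r=\pi(p)^\frown w_\xi$. Extend $p$ to $p'$ by appending $\xi$ to $p(\mu)$. Then $p'$ forces $c(\alpha_p)=\xi$, and hence $(\dot g{\restriction}\alpha_p)^+=r$. Since $p'$ also forces $\alpha_p\in\dot C$, it forces $r\subseteq\dot g$. By (1), there is $q\le p'$ in $\mathbb D$ with $\alpha_q\ge\mathrm{lh}(r)$. Then $\pi(q)\supseteq r$.

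(3) We have $\alpha_q=\sup_{p\in S}\alpha_p$. So $q$ forces $\dot g{\restriction}\alpha_q=\bigcup_{p\in S}\pi(p)$, and it forces $\alpha_q\in\dot C$ as in (1). ∎

By (1), $K=G_\nu\cap\mathbb D$ is $\mathbb D$-generic over $V$, and $V[K]=V[G_\nu]$. By (2) and Lemma 2.3, $\pi[K]$ generates a $\mathrm{Col}(\kappa,\mu)$-generic filter over $V$. Its union is $g$, since each element of $\pi[K]$ is an initial segment of $g$. So $g$ is generic over $V$. By Lemma 2.3 again, $K$ is generic over $V[g]$ for
$$\mathbb Q=\{p\in\mathbb D:\pi(p)\subseteq g\}.$$
Thus $V[G]=V[g][K][G^\nu]$ is a $\mathbb Q\times\mathbb P^\nu$-generic extension of $V[g]$.

In $V[g]$, the separative quotient of $\mathbb Q$ is ${<}\kappa$-closed. Indeed, representatives of a decreasing sequence of length ${<}\kappa$ in the quotient are pairwise compatible. They form a set that lies in $V$, and by (3) its union is a lower bound in $\mathbb Q$.

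Finally, $\lambda$ is inaccessible in $V[g]$ and $|\mathbb Q|<\lambda$. Corollary 2.2, applied in $V[g]$, gives $\mathbb Q\times\mathbb P^\nu\simeq\mathbb P$. Hence $g$ is nice. ∎

This completes the proof of Theorem 1.2.

## 4. Variants

For uncountable $\kappa$, the club in Lemma 3.3 cannot be replaced by an unbounded set. Given any map $r\mapsto r^+$, build $g$ by alternately appending $0$ and applying the map, starting with $0$ at each limit stage. Then $\{\alpha:g(\alpha)\ne0\}$ is nonstationary in $V[G]$. If $g$ were nice, this set would be stationary in $V[g]$ by genericity, and it would remain stationary in the ${<}\kappa$-closed extension $V[G]$.

The tree forcing of [SS] also makes distinct branches mutually generic, which yields an injective homomorphism when $\kappa$ is uncountable. Lemma 3.3 makes no such assertion, and injectivity is not part of Theorem 1.2. The injective variant still follows from Theorem 1.2 by the separate combinatorial argument of [SS, Theorem 1.5], since $\Diamond_\kappa$ holds in $V[G]$ for uncountable $\kappa$.

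## References

[Bla10] A. Blass, *Combinatorial cardinal characteristics of the continuum*, Handbook of Set Theory, Springer, 2010, 395–489.

[BBFM18] J. Brendle, A. Brooke-Taylor, S.-D. Friedman and D. Montoya, *Cichoń's diagram for uncountable cardinals*, Israel J. Math. 225 (2018), 959–1010.

[CMS20] R. Carroy, B. D. Miller and D. T. Soukup, *The open dihypergraph dichotomy and the second level of the Borel hierarchy*, Trends in Set Theory, Contemp. Math. 752, Amer. Math. Soc., 2020.

[Cum10] J. Cummings, *Iterated forcing and elementary embeddings*, Handbook of Set Theory, Springer, 2010, 775–883.

[Fen93] Q. Feng, *Homogeneity for open partitions of pairs of reals*, Trans. Amer. Math. Soc. 339 (1993), 659–684.

[Fuc08] G. Fuchs, *Closed maximality principles: implications, separations and combinations*, J. Symb. Log. 73 (2008), 276–308.

[Jec03] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

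[Kan03] A. Kanamori, *The Higher Infinite*, second edition, Springer, 2003.

[Lag15] G. Laguzzi, *Generalized Silver and Miller measurability*, Math. Log. Q. 61 (2015); arXiv:2008.02922.

[ST25] H. Sakai and T. Tanno, *Perfect set dichotomy theorem in generalized Solovay model*, arXiv:2512.03386.

[Sch17] P. Schlicht, *Perfect subsets of generalized Baire spaces and long games*, J. Symb. Log. 82 (2017), 1317–1355.

[SS] P. Schlicht and D. Sziráki, *The open dihypergraph dichotomy for generalized Baire spaces and its applications*, arXiv:2301.13274, revised version.

[Sol70] R. M. Solovay, *A model of set-theory in which every set of reals is Lebesgue measurable*, Ann. of Math. 92 (1970), 1–56.

[Tod89] S. Todorčević, *Partition Problems in Topology*, Contemp. Math. 84, Amer. Math. Soc., 1989.
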